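\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ed}{\mathbf d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dv}{\operatorname{div}}
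\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Transport noise makes geometric transport equations well posed\\ up to the critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the advection of differential $k$-forms on $\R^n$ by a drift $b$ and a uniformly elliptic transport noise with vector fields $\xi_i$. We prove existence, pathwise uniqueness and stability, for every degree $k$ and every initial datum in $L^p_\loc$ with $p>1$, when $b$ and $D\xi_i$ belong to $L^q_tL^r_x$ with $n/r+2/q\le1$, $r>n$ and $r\ge2$. Critical Lebesgue--H\"older drifts are also allowed. Nothing is assumed on $Db$ or $\dv b$: the equation is tested against solutions of a deterministic parabolic system. Where the usual weak formulation makes sense, it has the same unique solution. For $n\geq2$ the range of $(q,r)$ is exact. For critical drifts, an arbitrarily small loss of integrability cannot be avoided, and for $k<n$ neither can the restriction $p>1$.
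\end{abstract}

\noindent\textbf{Keywords:} regularisation by noise, Lie transport, critical drift, stochastic flows.\\
\textbf{MSC Classification:} 60H50, 60H15, 35R25.

\tableofcontents

\section{Introduction}

This paper asks how rough the coefficients of the SPDE
\begin{equation}\label{spde}
\mathrm dK+\Lie_bK\dd t+\sum_{i=1}^N\Lie_{\xi_i}K\circ\mathrm dW^i_t=0,\qquad K(0,\cdot)=K_0,\qquad t\in[0,T],\ x\in\R^n,
\end{equation}
can be if it is to remain well posed. In this equation:
\begin{itemize}
\item the unknown $K$ is a random $k$-form, $0\le k\le n$, and $K_0$ is deterministic;
\item $b$ and $\xi=(\xi_1,\dots,\xi_N)$ are deterministic time-dependent vector fields;
\item $\Lie_v$ is the Lie derivative along $v$;
\item $W$ is an $N$-dimensional Brownian motion, and $\circ$ is Stratonovich notation.
\end{itemize}
The expected solution is the push-forward $K_t=(\phi_t)_*K_0$ by the flow of
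\begin{equation}\label{sde}
\mathrm d\phi_t=b(t,\phi_t)\dd t+\sum_i\xi_i(t,\phi_t)\circ\mathrm dW^i_t,\qquad\phi_0(x)=x.
\end{equation}
We show that this formula gives the unique solution under a scaling-critical integrability condition on $b$ and $D\xi$.

\subsection{Background and motivations}
Our starting point is the theorem of Bethencourt de Le\'on and Takao \cite{BT}. They prove that \eqref{spde} is well posed in $L^p$, $p\ge2$, if the noise is uniformly elliptic and of class $C^2_b$, the drift is bounded and H\"older continuous in space, and $Db\in L^{p'}_\loc$, where $1/p+1/p'=1$. For $0<k<n$ their existence theorem also requires a lower bound on $\dv b$. Without noise, they show that both uniqueness and local boundedness can fail.

Two questions arise. First, the SDE \eqref{sde} can be solved up to the Ladyzhenskaya--Prodi--Serrin (LPS) threshold $n/r+2/q=1$ for $b,D\xi\in L^q_tL^r_x$. Does the theory for forms reach that far? Second, the push-forward formula does not involve $Db$, yet the weak formulation in \cite{BT} has no meaning for $0<k<n$ unless $Db$ is a function. Can the equation be posed and solved uniquely without this assumption? We answer both questions positively.

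\subsection{Physical interpretation}
Equation \eqref{spde} is the transport equation for $k=0$ and the continuity equation for $k=n$. For closed $2$-forms in $\R^3$ it is the ideal induction equation for a magnetic field. When $k\ge1$, the solution contains derivatives of the flow, which describe stretching and compression. These derivatives have to be controlled along almost every trajectory, uniformly in time.

\subsection{Overview of related results}
For $k=0$ and $\xi_i=e_i$, Flandoli, Gubinelli and Priola \cite{FGP} proved uniqueness of bounded solutions for bounded $\alpha$-H\"older drifts. They assume that $\dv b\in L^r$ for some $r>2$, or that $\alpha>1/2$ and $\dv b\in L^1_\loc$. For the same noise, Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} reached the critical LPS class for $k\in\{0,n\}$, with path-by-path uniqueness. Their uniqueness theorem for $k=0$ imposes the LPS condition on $\dv b$ too. Sobolev solutions of the scalar equation with form-bounded drift are studied in \cite{KSS}, and scalar equations with Lebesgue--H\"older drift in \cite{Or}.

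The induction equation is treated in \cite{FMN} for divergence-free H\"older drifts. Flandoli and Olivera \cite{FO} allow divergence-free $b\in L^\infty_tL^r_x$, $r>n$, and countably many divergence-free $C^2$ noise fields. Their uniqueness holds among solutions that are adapted to the Brownian filtration and have additional regularity in mean. The deterministic equation for normal currents, formulated through Cartan's formula, is well posed for Lipschitz fields \cite{BDR}.

Critical SDEs are solved in \cite{RZ,Kr,BK,LZ}, and in \cite{WWLD} for critical H\"older drifts with a Dini correction. The closest of these to our work is the paper of Luo and Zhao \cite{LZ}. Under small form bounds on $b$ and $D\xi$, they construct a flow of homeomorphisms with Sobolev bounds at fixed times. They also show that strong solvability can fail for $b\in L^\infty_tL^n_x$. The existence of the flow in the LPS class is thus known.

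\subsection{Contributions}
\begin{enumerate}
\item We prove existence, uniqueness and stability for \eqref{spde} with critical $b$ and $D\xi$, for all $k$ and all $p>1$, with no assumption on derivatives of $b$ (Theorems \ref{thm:ex} and \ref{thm:un}). Uniqueness holds in an arbitrary filtration. It requires no moments and no condition at spatial infinity.
\item The theorems also apply to the usual weak solutions. They contain the existence and uniqueness theorems of \cite{BT}, and remove from them the H\"older continuity, the lower bound on $\dv b$ and the restriction $p\ge2$. For $k=0$ and $\xi_i=e_i$ they reduce the assumption on the divergence to $\dv b\in L^1_\loc$. For closed forms, such as magnetic fields, smooth test forms can be used with no assumption on $Db$.
\item We show by examples that the ranges of exponents are optimal (Theorem \ref{thm:ill}).
\end{enumerate}

Several tools come from earlier work. Parabolic systems for moments of derivatives, and uniqueness by duality, go back to \cite{BFGM}; the first idea is extended to multiplicative noise in \cite{LZ}. Double commutators appear in \cite{PS,BT}. Testing with solutions of a backward equation is an idea of Zvonkin \cite{Zv}. We add bounds and strong convergence for $D\phi$ that are uniform in time along trajectories, a factorisation of the double commutator through the exterior derivative, and a reduction of uniqueness to a finite-dimensional statement along each trajectory.

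\section{Preliminaries}

\subsection{Function spaces}
We write $B_R=B(0,R)$, $\|\cdot\|_r$ for the norm of $L^r(\R^n)$, and $\|f\|_{r,\ul}=\sup_z\|f\|_{L^r(B(z,1))}$. The subscript ``loc'' refers only to the space variable. For functions of $(t,x)$, $L^r_\loc$ means $L^r_tL^r_\loc$. The symbol $L^{1+}$ means $L^s$ for some deterministic $s>1$. We use the weights and maximal functions
\[
w_z(x)=e^{-\sqrt{1+|x-z|^2}},\qquad \cM_af(x)=\sup_{0<\epsilon\le1}\Big(\fint_{B(x,\epsilon)}|f|^a\Big)^{1/a}.
\]
Then $|\nabla w_z|\le w_z$, and $\cM_a$ is bounded on $L^r$ and on $L^r_\ul$ for $r>a$. We denote by $\cJ_\epsilon$ the spatial mollification with kernel $\eta_\epsilon=\epsilon^{-n}\eta(\cdot/\epsilon)$. Here $\eta=\eta'*\eta'$, where $\eta'$ is an even smooth probability density supported in $B_{1/2}$.

\subsection{Notations}
A \emph{test form} is a smooth compactly supported form. For forms of complementary degrees we set $\pr K\Theta=\int K\wedge\Theta$. The constant basis forms of degree $n-k$ are denoted by $dx^I$. We write $\ed$ for the exterior derivative and $\iota_v$ for contraction, so that
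\[
\Lie_v\Theta=\ed\iota_v\Theta+\iota_v\ed\Theta=v\cdot\nabla\Theta+Dv\diamond\Theta,\qquad \pr{\Lie_vK}\Theta=-\pr K{\Lie_v\Theta},
\]
where $\diamond$ is a constant bilinear map. The last identity defines the distribution $\Lie_vK$ when $v\in W^{1,2}_\loc$ and $K\in L^2_\loc$. Put
\[
\cA=\Lie_b+\tfrac12\sum_i\Lie_{\xi_i}^2,\qquad \cH=\iota_b+\tfrac12\sum_i\iota_{\xi_i}\Lie_{\xi_i}.
\]
Since $\ed$ commutes with Lie derivatives, $\cA=\ed\cH+\cH\ed$. For a function $\theta$ and a form $U$,
\begin{equation}\label{leib}
\cA(\theta U)=(\cA\theta)U+\theta\cA U+\sum_i(\xi_i\cdot\nabla\theta)\Lie_{\xi_i}U.
\end{equation}

\subsection{Results from stochastic analysis}
We fix a filtered probability space satisfying the usual conditions, on which $W$ is an $(\cF_t)$-Brownian motion. The filtration may be larger than that of $W$. A Stratonovich SDE is shorthand for its It\^o form, in which the correction involves only derivatives in the state variables. For example, the It\^o drift of \eqref{sde} is $b+\frac12\sum_i\xi_i\cdot\nabla\xi_i$.

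We call a function of $(t,x)$ \emph{smooth} if it is Borel and bounded, with bounded $x$-derivatives of all orders. For smooth coefficients we use the classical theory \cite{Ku,KrC}. There is a flow of smooth diffeomorphisms $\phi_{s,t}$, which depends smoothly on parameters. The backward Kolmogorov and Feynman--Kac equations hold for a.e.\ time. For a smooth form $U$ that is Lipschitz in time,
\begin{equation}\label{kunita}
\mathrm d(\phi_t^*U_t)=\phi_t^*(\partial_t+\cA)U\dd t+\sum_i\phi_t^*\Lie_{\xi_i}U\dd W^i_t.
\end{equation}
We also use the stochastic Fubini theorem \cite{Ve}: if $h$ is progressively measurable and $\int(\int_0^T|h(t,x)|^2\dd t)^{1/2}\dd x<\infty$ a.s., then the integrals of $h$ in $\mathrm dx$ and $\mathrm dW$ commute.

\section{Assumptions and main results}

\subsection{Assumptions}

\begin{hypothesis}\label{H1}
The coefficients are Borel, $\xi_i(t,\cdot)\in W^{1,1}_\loc$, and the following hold.
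\begin{enumerate}[(i)]
\item There is $\nu>0$ such that $\nu|v|^2\le\sum_i(\xi_i(t,x)\cdot v)^2\le\nu^{-1}|v|^2$ for all $t,x,v$.
\item We have $b=b_1+b_2$ with $\ell(t):=\|b_2(t)\|_{W^{1,\infty}}\in L^1(0,T)$. The function
\[
g:=1+\ell^{1/2}+\cM_{3/2}(|b_1|+|D\xi|)
\]
has the following property: for every $\delta>0$ there is $\beta_\delta\in L^1(0,T)$ such that, for a.e.\ $t$,
\begin{equation}\label{form}
\|g(t)\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+\beta_\delta(t)\|\varphi\|_2^2,\qquad\varphi\in H^1(\R^n).
\end{equation}
\end{enumerate}
\end{hypothesis}

The next lemma, proved in Appendix \ref{app:ex}, lists the main examples.

\begin{lemma}\label{lem:examples}
Condition (ii) holds if $b$ and $D\xi$ are finite sums of functions from the spaces
\begin{enumerate}[(a)]
\item $L^q_tL^r_\ul$, with $n/r+2/q\le1$, $n<r\le\infty$ and $r\ge2$;
\item $C([0,T];L^n)$, with $n\ge3$.
\end{enumerate}
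One may also add to $b$ any field in $L^{2/(1+\alpha)}_tC^\alpha_b$, $0<\alpha<1$, or in $L^1_tW^{1,\infty}$.
\end{lemma}

The second hypothesis is used only to write down the usual weak formulation.

\begin{hypothesis}\label{H2}
The distributions $\Lie_bdx^I$ and $\nabla\Lie_{\xi_i}dx^I$ belong to $L^1_\loc$ for all $I$ and $i$.
\end{hypothesis}

It implies $\cA dx^I\in L^1_\loc$. It is void for $k=n$, it reads $\dv b,\nabla\dv\xi_i\in L^1_\loc$ for $k=0$, and it always holds if $Db,D^2\xi\in L^1_\loc$.

We call smooth coefficients $(\tilde b,\tilde\xi)$ \emph{$L$-dominated} if they satisfy (i) with $\nu=1/L$, and $\tilde b$ is a sum of smooth fields $\tilde b_1,\tilde b_2$ with
\[
|\tilde b_1|+|D\tilde\xi|+(|\tilde b_2|+|D\tilde b_2|)^{1/2}\le Lg.
\]
An \emph{approximating sequence} is a sequence $(b^j,\xi^j)$ of $L$-dominated coefficients, with $L$ fixed, such that $(b_1^j,b_2^j,Db_2^j,\xi^j,D\xi^j)\to(b_1,b_2,Db_2,\xi,D\xi)$ a.e. Its flows and operators are denoted by $\phi^j,\cA^j,\cH^j$. In Appendix \ref{app:ex} we construct one by mollification, with $\|b_2^j(t)\|_{W^{1,\infty}}\le\ell(t)$. We use this one unless we say otherwise.

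\subsection{Notions of solution}
Solutions are progressively measurable $k$-form-valued random fields. Integrability conditions are required almost surely, and identities for a.e.\ $(\omega,t)$. The weak It\^o form of \eqref{spde} is
\begin{equation}\label{weak}
\pr{K_t}\Theta=\pr{K_0}\Theta+\int_0^t\pr{K_s}{\cA\Theta}\dd s+\sum_i\int_0^t\pr{K_s}{\Lie_{\xi_i}\Theta}\dd W^i_s
\end{equation}
for all test $(n-k)$-forms $\Theta$. There are two standard ways to give it a meaning.

\begin{definition}[Weak solution]
Assume Hypothesis \ref{H2}. A weak solution satisfies \eqref{weak}, with $gK\in L^2_tL^{1+}_\loc$ and $K\wedge\cA dx^I\in L^1_\loc$ for all $I$, and with either $K\in L^\infty_tL^{1+}_\loc$ or $gK\in L^2_\loc$.
\end{definition}

\begin{definition}[Cartan solution]
A Cartan solution satisfies $g(|K|+|\ed K|)\in L^2_tL^{1+}_\loc$ and \eqref{weak}, where
\begin{equation}\label{cartan}
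\pr K{\cA\Theta}:=\pr K{\cH\ed\Theta}+(-1)^{k+1}\pr{\ed K}{\cH\Theta}.
\end{equation}
\end{definition}

If neither $Db$ nor $\ed K$ is a function, the difficulty is the distribution $\cA dx^I$ that \eqref{leib} produces for $\Theta=\theta\,dx^I$. We remove it by replacing $dx^I$ with deterministic forms that $\partial_t+\cA$ annihilates. In the next lemma, $\Lie_{b_1}$ is given by Cartan's formula, while $\Lie_{b_2}$ and the outer factor of $\Lie_{\xi_i}^2$ act by duality.

\begin{lemma}[Parabolic frames]\label{lem:frames}
Assume Hypothesis \ref{H1}. For each $\tau\in(0,T]$ and each $I$ there is a unique form $U=U^{\tau,I}$ on $[0,\tau]$, weakly continuous in time, with $w_0U\in L^\infty_tL^2\cap L^2_tH^1$, such that
\[
(\partial_t+\cA)U=0,\qquad U_\tau=dx^I.
\]
Moreover $\Lie_{\xi_i}U\in L^2_\loc$, and $U\in L^\infty_tL^m_\loc$ for every $m<\infty$.
\end{lemma}

\begin{definition}[Generalised solution]
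A generalised solution satisfies $K\in L^\infty_tL^{1+}_\loc$ and the following for every frame $U=U^{\tau,I}$, on $[0,\tau]$. The function $(g+\sum_i|\Lie_{\xi_i}U|)|K|$ is in $L^2_tL^{1+}_\loc$, and for every $\theta\in C_c^\infty(\R^n)$,
\begin{equation}\label{gen}
\pr{K_t}{\theta U_t}=\pr{K_0}{\theta U_0}+\int_0^t\Big\langle K,(\cA\theta)U+\sum_i(\xi_i\cdot\nabla\theta)\Lie_{\xi_i}U\Big\rangle\dd s+\sum_i\int_0^t\pr K{\Lie_{\xi_i}(\theta U)}\dd W^i.
\end{equation}
\end{definition}

\begin{remark}
The conditions involving $g$ and $U$ hold automatically for $K\in L^\infty_tL^p_\loc$ with $p>2$. If $b,D\xi\in L^q_tL^r_\ul$ as in Lemma \ref{lem:examples}(a), then $gK\in L^2_tL^{1+}_\loc$ already follows from $p>r'$.
\end{remark}

\subsection{Main results}

\begin{theorem}[Regularity of the stochastic flow]\label{thm:flow}
Assume Hypothesis \ref{H1}. There is a continuous random field $\phi_t(x)$, adapted to $W$ and solving \eqref{sde} for a.e.\ $x$, with the following properties for all $m,R<\infty$.
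\begin{enumerate}
\item Almost surely, every $\phi_t$ is a homeomorphism of $\R^n$. The inverse $\psi_t$ is continuous in $(t,x)$, both maps are in $W^{1,m}_\loc$, and $\det D\phi_t>0$ a.e.
\item With $H(x)=\sup_t\big(|\phi_t(x)-x|+|D\phi_t(x)|+|(D\phi_t(x))^{-1}|\big)$,
\begin{equation}\label{flowbound}
\sup_z\E\int_{B(z,1)}\Big[H(x)^m+\exp\Big(\int_0^Tg^2(t,\phi_t(x))\dd t\Big)\Big]\dd x<\infty.
\end{equation}
\item For every approximating sequence, $(\phi^j,D\phi^j,(D\phi^j)^{-1})\to(\phi,D\phi,(D\phi)^{-1})$ in the space $L^m(\Omega\times B_R;C[0,T])$.
\item In the \emph{subcritical case}, where $b,D\xi\in L^q_tL^r_\ul$ with $r\ge2$ and $n/r+2/q<1$, the function $\sup_t\E[|D\phi_t(x)|^m+|(D\phi_t(x))^{-1}|^m]$ is essentially bounded in $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence and stability]\label{thm:ex}
Assume Hypothesis \ref{H1}. Let $0\le k\le n$, $1<p\le\infty$, $K_0\in L^p_\loc$, and $K_t=(\phi_t)_*K_0$.
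\begin{enumerate}
\item $K$ is a generalised solution, with paths in $C([0,T];L^s_\loc)$ for every $s<p$. For every approximating sequence, $(\phi^j_t)_*K_0\to K_t$ in this space in probability.
\item $K$ satisfies \eqref{weak} with the drift term understood as $\lim_j\int_0^t\pr{K_s}{\cA^j\Theta}\dd s$. The limit exists in probability, uniformly in $t$.
\item If $\ed K_0\in L^p_\loc$, then $K$ is a Cartan solution.
\item If Hypothesis \ref{H2} holds and $K\wedge\cA dx^I\in L^1_\loc$ for all $I$, then $K$ is a weak solution.
\item In the subcritical case, and for $p<\infty$, $\sup_t\E\|K_t\|_p^p\le C\|K_0\|_p^p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:un}
In the setting of Theorem \ref{thm:ex}, every generalised solution, every Cartan solution and every weak solution with datum $K_0$ equals $(\phi_t)_*K_0$ for a.e.\ $(\omega,t,x)$.
\end{theorem}

\begin{corollary}\label{cor}
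Assume Hypothesis \ref{H1}.
\begin{enumerate}
\item In the subcritical case, assume Hypothesis \ref{H2}, $1<p<\infty$ and $\cA dx^I\in L^1_tL^{p'}_\loc$ for all $I$. Then every $K_0\in L^p$ has exactly one weak solution, and it lies in $L^p(\Omega\times[0,T]\times\R^n)$.
\item If $k=0$, $\xi_i=e_i$ and $\dv b\in L^1_\loc$, then every bounded datum has exactly one bounded weak solution.
\item If $\ed K_0=0$ and $K_0\in L^p_\loc$ with $p>1$, there is exactly one Cartan solution.
\end{enumerate}
\end{corollary}

This follows from Theorems \ref{thm:ex} and \ref{thm:un} and H\"older's inequality. Under the assumptions of \cite{BT}, $g$ is bounded and the $L^p$-solutions of that paper are weak solutions in our sense (apply the Hodge star to the test form). Item 1 therefore contains their existence and uniqueness theorems.

\begin{theorem}[Optimality]\label{thm:ill}
Let $N=n$ and $\xi_i=e_i$. There are drifts with $Db\in L^1_\loc$ as follows.
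\begin{enumerate}
\item Let $q,r\in[1,\infty]$ with $n/r+2/q>1$, and let $1<p<\infty$. If $kp\le n$, there is $b\in L^q_tL^r_x$ for which the zero datum has infinitely many weak solutions in $L^\infty_tL^p$. If $kp>n$, there is $b\in L^q_tL^r_x$ for which a Schwartz datum has no weak solution in $L^\infty_tL^p_\loc$.
\item There are $b\in L^\infty_tL^n_x$ and $p<\infty$ such that, for each $k\ge1$, some $K_0\in C_c^\infty$ has no weak solution in $L^\infty_tL^p_\loc$.
\item Let $1\le p\le\infty$ and $(k,p)\notin\{(n,1),(0,\infty)\}$. There are a drift lying in every $L^q_tL^r_x$ with $n/r+2/q=1$ and $r>n$, and a datum $K_0\in L^p$, such that a.s.\ $(\phi_t)_*K_0\notin L^p_\loc$ for all $t>0$.
\end{enumerate}
\end{theorem}

In Items 1 and 2, $g$ is defined by the same formula, with $b_2=0$. Thus for $n\ge2$, Theorems \ref{thm:ex} and \ref{thm:un} hold for all $b,D\xi\in L^q_tL^r_x$ with elliptic noise \emph{if and only if} $n/r+2/q\le1$ and $r>n$. Item 3 shows that one cannot take $s=p$ in Theorem \ref{thm:ex}, nor $p=1$ when $k<n$. In its two excluded cases the $L^p$ norm is conserved.

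\begin{remark}
We do not treat $n=1$ with $1<r<2$, or the class $C([0,T];L^2)$ for $n=2$. Unlike \cite{KSS,LZ}, we require \eqref{form} for every $\delta>0$. Our uniqueness is pathwise; we do not claim path-by-path uniqueness.
\end{remark}

\section{Regularity of the stochastic flow}

The derivatives of a smooth flow, in the starting point or in a parameter, solve linear SDEs of a common type. We first prove bounds and stability for all such equations, and then deduce Theorem \ref{thm:flow}.

\subsection{Linear systems along a smooth flow}
In this subsection $(b,\xi)$ denotes $L$-dominated smooth coefficients. A \emph{system} is a collection $\Sigma=(G_1,\dots,G_n,V,A_1,\dots,A_N)$ of smooth $d\times d$ matrix fields with
\[
|\Sigma|:=|G|+|V|^{1/2}+|A|\le Lg.
\]
Its solution $M_{s,t}(x)$ is given by
\[
\mathrm dM=(\dv G+V)(t,\phi_{s,t})M\dd t+\sum_iA_i(t,\phi_{s,t})M\circ\mathrm dW^i,\qquad M_{s,s}=\mathrm{Id},
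\]
where $\dv G=\sum_a\partial_aG_a$. Tensor products and inverse transposes of solutions are again solutions of systems, whose data depend linearly on the original data. Constants in $\lesssim$ depend only on $n,N,d,L,T$, the order of the moment, and the numbers $\|\beta_\delta\|_{L^1}$.

The mean $\Gamma(s,x)=\E M_{s,\tau}(x)$ solves $\cP_\Sigma\Gamma=0$, $\Gamma_\tau=\mathrm{Id}$, where
\[
\cP_\Sigma Z=\partial_tZ+b\cdot\nabla Z+Z(\dv G+V)+\tfrac12\sum_i\mathcal D_i^2Z,\qquad\mathcal D_iZ=\xi_i\cdot\nabla Z+ZA_i.
\]
We write $\cP_0$ when $\Sigma=0$. We have $Z\partial_aG_a=\partial_a(ZG_a)-(\partial_aZ)G_a$ and $\xi_i\cdot\nabla(ZA_i)=\dv(\xi_iZA_i)-(\dv\xi_i)ZA_i$. Hence
\begin{equation}\label{diff}
(\cP_\Sigma-\cP_{\Sigma'})Z=\dv P+Q,\qquad|P|\lesssim|\Sigma-\Sigma'||Z|,\qquad|Q|\lesssim|\Sigma-\Sigma'|(|\nabla Z|+g|Z|).
\end{equation}
In the same way, if $w\in\{w_z,w_z^{1/2}\}$, $Y=wZ$ and $a=\sum_i\xi_i\otimes\xi_i$, then
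\begin{equation}\label{struct}
\begin{gathered}
w\cP_\Sigma Z=\partial_tY+b_2\cdot\nabla Y+\tfrac12\dv(a\nabla Y)+\dv P+Q,\\
|P|\lesssim g|Y|,\qquad|Q|\lesssim g(|\nabla Y|+g|Y|).
\end{gathered}
\end{equation}
On $[0,\tau]$ define
\[
\|Y\|_\cV^2=\|Y\|_{L^\infty_tL^2}^2+\|\nabla Y\|_{L^2_{t,x}}^2,\qquad\|S\|_*=\sup_{\|Y\|_\cV\le1}\iint S\cdot Y,\qquad[f]=\sup_{\|Y\|_\cV\le1}\|fY\|_{L^2_{t,x}}.
\]
By \eqref{form}, $[g]\lesssim1$ and $gw_z^{1/2}\in L^2_{t,x}$.

\begin{lemma}\label{lem:energy}
Let $Z$ be smooth and Lipschitz in time, let $\mu\ge0$ be a bounded scalar function, and let $w\in\{w_z,w_z^{1/2}\}$. Then $\|wZ\|_\cV\lesssim\|wZ_\tau\|_2+\|w(\cP_\Sigma-\mu)Z\|_*$, uniformly in $z$ and $\mu$.
\end{lemma}

\begin{proof}
Put $Y=wZ$ and $S=w(\cP_\Sigma-\mu)Z$. Multiply \eqref{struct} by $Y$ and integrate by parts. The term with $\mu$ has the favourable sign, and the term with $b_2$ is bounded by $C\|gY\|_2^2$. Young's inequality and \eqref{form}, with $\delta$ small, give
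\[
\|Y_s\|_2^2+c\int_s^\tau\|\nabla Y\|_2^2\le\|Y_\tau\|_2^2+2\|S\|_*\|Y\|_\cV+C\int_s^\tau\beta_\delta\|Y\|_2^2.
\]
Apply Gr\"onwall's lemma and absorb $\|Y\|_\cV$.
\end{proof}

Fix $w=w_z$ and set $\tn h=\|wh\|_\cV+\|w\cP_0h\|_*$. The means of two systems satisfy
\begin{equation}\label{means}
\tn\Gamma\lesssim1,\qquad\tn{\Gamma-\Gamma'}\lesssim\big[w^{1/2}|\Sigma-\Sigma'|\big].
\end{equation}
Indeed, \eqref{diff} and the Cauchy--Schwarz inequality give
\[
\|w(\cP_\Sigma-\cP_0)Z\|_*\lesssim\|wZ\|_\cV,\qquad\|w(\cP_\Sigma-\cP_{\Sigma'})Z\|_*\lesssim\big[w^{1/2}|\Sigma-\Sigma'|\big]\|w^{1/2}Z\|_\cV.
\]
It remains to apply Lemma \ref{lem:energy} to $\Gamma$, to $\Gamma'$, and to the equation $\cP_\Sigma(\Gamma-\Gamma')=(\cP_{\Sigma'}-\cP_\Sigma)\Gamma'$.

\begin{lemma}\label{lem:mult}
If $|f_j|\lesssim g$ and $f_j\to0$ in $L^2_{t,x}$, then $[f_j]\to0$.
\end{lemma}

\begin{proof}
Let $\|Y\|_\cV\le1$. Then $\|f_j\cJ_\epsilon Y\|_{L^2_{t,x}}\lesssim\epsilon^{-n/2}\|f_j\|_{L^2_{t,x}}$. For any $\delta,\lambda>0$, \eqref{form} gives
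\[
\|g(Y-\cJ_\epsilon Y)\|_{L^2_{t,x}}^2\le4\delta+\lambda\epsilon^2+4\int_{\{\beta_\delta>\lambda\}}\beta_\delta\dd t.
\]
Let $j\to\infty$, $\epsilon\to0$, $\lambda\to\infty$ and $\delta\to0$, in this order.
\end{proof}

The next estimate is of parabolic capacity type; compare \cite{Pi}. It will let us take suprema in time along trajectories. For the rest of the subsection, $\tau=T$.

\begin{lemma}\label{lem:cap}
If $h\ge0$ is smooth and Lipschitz in time, then for all $\lambda>0$,
\[
\int_{B(z,1)}\Pb\Big(\sup_th(t,\phi_t(x))>\lambda\Big)\dd x\lesssim\lambda^{-1}\tn h.
\]
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a $C^\infty$ function that is positive exactly on $(\lambda,\infty)$, and let $\mu=j\chi(h)$. The function
\[
u(s,x)=\E\int_s^T(\mu h)(t,\phi_{s,t}(x))\exp\Big(-\int_s^t\mu(v,\phi_{s,v}(x))\dd v\Big)\dd t
\]
satisfies $u_T=0$ and $(\cP_0-\mu)(u-h)=-\cP_0h$. By Lemma \ref{lem:energy}, $\|wu_0\|_2\lesssim\tn h$ uniformly in $j$. On the other hand,
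\[
u_0(x)\ge\lambda\,\E\Big[1-\exp\Big(-\int_0^T\mu(t,\phi_t(x))\dd t\Big)\Big].
\]
As $j\to\infty$, the right side tends to $\lambda\Pb(\sup_th(t,\phi_t(x))>\lambda)$, because the paths are continuous.
\end{proof}

\begin{proposition}\label{prop:sys}
Let $m\in\mathbb N$.
\begin{enumerate}
\item Every system satisfies $\sup_z\E\int_{B(z,1)}\sup_t|M_{0,t}|^m\dd x\lesssim1$.
\item Consider a sequence of pairs of systems $(\Sigma,\Sigma')$, with $L$ and $d$ fixed. The two members of each pair share their coefficients $(b,\xi)$, which may vary along the sequence. If $|\Sigma-\Sigma'|\to0$ locally in measure, then $\sup_t|M_{0,t}-M'_{0,t}|\to0$ in $L^m(\Omega\times B_R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1.} We have $M_{0,t}=M_{t,T}(\phi_t)^{-1}M_{0,T}$, and $M_{t,T}(\cdot)$ is independent of $\cF_t$. Let $h(t,y)=\E|M_{t,T}(y)^{-1}|^{2m}$, with the Frobenius norm. Conditioning on $\cF_t$ gives
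\[
|M_{0,t}|^m\le h(t,\phi_t)^{1/2}\,\E\big[|M_{0,T}|^{2m}\mid\cF_t\big]^{1/2}.
\]
Both $h$ and $\E|M_{t,T}|^{2m}$ are linear functions of means of tensor powers, so \eqref{means} applies to them. By Lemma \ref{lem:cap} and Doob's inequality, the subset of $\Omega\times B(z,1)$ where $\sup_t|M_{0,t}|^m>\lambda$ has measure $\lesssim1/\lambda$. Since $m$ is arbitrary, Item 1 follows.

\step{Step 2.} Set $h_1=\E|M_{t,T}^{-1}|^2$, $h_2=\E|M_{t,T}^{-1}-(M'_{t,T})^{-1}|^2$ and $h_3=\E|M_{t,T}-M'_{t,T}|^2$. The same factorisation gives
\[
|M_{0,t}-M'_{0,t}|\le h_1(t,\phi_t)^{1/2}\E\big[|M_{0,T}-M'_{0,T}|^2\mid\cF_t\big]^{1/2}+h_2(t,\phi_t)^{1/2}\E\big[|M'_{0,T}|^2\mid\cF_t\big]^{1/2}.
\]
The function $h_3$ is linear in $\E[M\otimes M]-\E[M\otimes M']$ and $\E[M'\otimes M']-\E[M\otimes M']$. The same holds for $h_2$, with inverse transposes. By dominated convergence, $w^{1/2}|\Sigma-\Sigma'|\to0$ in $L^2_{t,x}$. So \eqref{means} and Lemma \ref{lem:mult} give $\tn{h_1}\lesssim1$ and $\tn{h_2}+\tn{h_3}\to0$. Lemma \ref{lem:cap} and Doob's inequality now show that $\sup_t|M_{0,t}-M'_{0,t}|\to0$ in measure on $\Omega\times B_R$. Item 1 upgrades this to $L^m$.
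\end{proof}

\subsection{Construction of the flow}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Take any approximating sequence, and define $H^j$ from $\phi^j$ as in Item 2. Item 4 is proved in Appendix \ref{app:sub}.

\step{Step 1. Uniform bounds.} The matrix $D\phi^j$ solves the system $\Sigma^j$ given by $G_a=b_1^je_a^\top$, $V=Db_2^j$, $A_i=D\xi_i^j$. Its inverse transpose also solves a system. So does $\left(\begin{smallmatrix}\mathrm{Id}&\phi^j_t-x\\0&1\end{smallmatrix}\right)$, with $G=0$, $V=\left(\begin{smallmatrix}0&b^j\\0&0\end{smallmatrix}\right)$ and $A_i=\left(\begin{smallmatrix}0&\xi_i^j\\0&0\end{smallmatrix}\right)$. Proposition \ref{prop:sys} bounds $H^j$ in $L^m(\Omega\times B(z,1))$, uniformly in $j$ and $z$. A change of variables gives
\begin{equation}\label{nc}
\int_{B_R\cap\{H^j\le\lambda\}}\int_0^T|f(t,\phi^j_t(x))|\dd t\dd x\le\lambda^n\|f\|_{L^1([0,T]\times B_{R+\lambda})}.
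\end{equation}

\step{Step 2. Convergence of the maps.} The segment from $\xi^j$ to $\xi^l$ may lose ellipticity. We therefore adjoin $N$ further independent Brownian motions and set, for $\sigma\in[0,\pi/2]$,
\[
b^\sigma=b^j+\sin^2\!\sigma\,(b^l-b^j),\qquad\xi^\sigma=\big(\xi^j+\sin^2\!\sigma\,(\xi^l-\xi^j),\ \sin\sigma\cos\sigma\,(\xi^l-\xi^j)\big).
\]
The diffusion matrix is $a^\sigma=\cos^2\!\sigma\,a^j+\sin^2\!\sigma\,a^l$. These coefficients are thus uniformly dominated, and their flows $\phi^\sigma$ join $\phi^j$ to $\phi^l$.

The matrices $\left(\begin{smallmatrix}D\phi^\sigma&\partial_\sigma\phi^\sigma\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}D\phi^\sigma&0\\0&1\end{smallmatrix}\right)$ solve two systems along $\phi^\sigma$. They differ only by the blocks $\partial_\sigma b^\sigma$ in $V$ and $\partial_\sigma\xi^\sigma_i$ in $A_i$, so $|\Sigma-\Sigma'|\lesssim|b^j-b^l|^{1/2}+|\xi^j-\xi^l|$. By Proposition \ref{prop:sys}, $\sup_t|\partial_\sigma\phi^\sigma_t|\to0$ in $L^m(\Omega\times B_R)$ as $j,l\to\infty$, uniformly in $\sigma$. Integrating in $\sigma$, we see that $\phi^j$ is Cauchy in $L^m(\Omega\times B_R;C[0,T])$.

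Combining this with \eqref{nc}, and approximating $f$ by a continuous function, we obtain for $1\le s<\infty$:
\begin{equation}\label{comp}
f^j\to f\text{ in }L^s_\loc\quad\Longrightarrow\quad f^j(\cdot,\phi^j_\cdot)\text{ converges in }L^s(0,T),\text{ in measure on }\Omega\times B_R.
\end{equation}

\step{Step 3. Convergence of the derivatives.} Let $M^{j,l}$ solve the system $\Sigma^l$ along $\phi^j$. By Proposition \ref{prop:sys}, $D\phi^j-M^{j,l}\to0$ in $L^m(\Omega\times B_R;C[0,T])$ as $j,l\to\infty$. For fixed $l$, the It\^o coefficients of the linear equation for $M^{j,l}$ have the form $f^j(t,\phi^j_t)$, with $f^j$ uniformly bounded and a.e.\ convergent. By \eqref{comp} and Gr\"onwall's lemma, $M^{j,l}$ is Cauchy in $j$. Hence $D\phi^j$ is Cauchy. So is $(D\phi^j)^{-1}$, by Step 1 and the identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$. Interlacing two approximating sequences shows that they have the same limit. This proves Item 3 and the bound for $H$.

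\step{Step 4. The inverse.} Apply Morrey's inequality on unit balls and sum over a lattice, with $m>2n$. This shows that $(1+|x|)^{-1/2}(\phi^j_t(x)-x)$ converges uniformly in $(t,x)$, in $L^m(\Omega)$. Pass to a subsequence along which all the convergences obtained so far hold almost surely. For each $R$ there is then a finite random $R^*$ such that $\phi^j_t(B_R)\cup\psi^j_t(B_R)\subset B_{R^*}$ for all $j,t$, where $\psi^j_t=(\phi^j_t)^{-1}$. Moreover,
\begin{equation}\label{inv}
\sup_{j,t}\int_{B_R}|D\psi^j_t|^m\dd x\le\sup_j\int_{B_{R^*}}(H^j)^{m+n}\dd x<\infty.
\end{equation}
By Morrey's inequality and the Arzel\`a--Ascoli theorem, $\phi_t$ has an inverse $\psi_t\in W^{1,m}_\loc$ obeying the same bound. If $(t_j,y_j)\to(t,y)$, every limit point $x$ of $\psi^j_{t_j}(y_j)$ solves $\phi_t(x)=y$. Hence $\psi^j\to\psi$ locally uniformly in $(t,x)$. The determinant of $D\phi_t$ is nonnegative and nonzero a.e. This proves Item 1.

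\step{Step 5. Conclusion.} The change of variables formula holds for homeomorphisms in $W^{1,m}_\loc$, $m>n$ \cite{MM}. So \eqref{nc} holds for $\phi$, and the limit in \eqref{comp} is $f(\cdot,\phi_\cdot)$. The It\^o drifts converge in $L^1_\loc$, and $\xi^j\to\xi$ in $L^2_\loc$. Thus $\phi$ solves \eqref{sde} for a.e.\ $x$.

Finally let $f=\cJ_\epsilon(\min\{g^2,\lambda\})$. By translation invariance, $(g^2+f)^{1/2}$ satisfies \eqref{form} with $2\beta_{\delta/2}$ in place of $\beta_\delta$. Apply Proposition \ref{prop:sys}, with this function in place of $g$, to the scalar system $G=A=0$, $V=f$. It bounds $\E\int_{B(z,1)}\exp(\int_0^Tf(t,\phi^j_t)\dd t)\dd x$ uniformly. Letting $j\to\infty$, $\epsilon\to0$ and $\lambda\to\infty$, we obtain \eqref{flowbound} from Fatou's lemma.
\end{proof}

\section{Existence of stochastic solutions}

We begin with the push-forward, and then extend formula \eqref{kunita} to the limiting flow in two situations.

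\subsection{Auxiliary results}

\begin{lemma}\label{lem:push}
Let $K_0\in L^p_\loc$, $1\le s<p$, and $K_t=(\phi_t)_*K_0$.
\begin{enumerate}
\item For every approximating sequence, $(\phi^j_t)_*K_0\to K_t$ in $C([0,T];L^s_\loc)$ in probability. In particular, $\ed K_t=(\phi_t)_*\ed K_0$ if $\ed K_0\in L^p_\loc$.
\item If $s\le2$, and a.s.\ $\|f(\cdot,\phi_\cdot)\|_{L^2(0,T)}\in L^m_\loc$ for all $m<\infty$, then $fK\in L^2_tL^s_\loc$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Work along a subsequence as in Step 4 above. We have $K_t=F_t\circ\psi_t$, where $F_t(x)$ is the pull-back of $K_0(x)$ by the linear map $(D\phi_t(x))^{-1}$. Define $F^j$ similarly and fix $s<s_1<p$. By H\"older's inequality, $F^j\to F$ in $C([0,T];L^{s_1}(B_{R^*}))$, and composition with $\psi^j_t$ or $\psi_t$ is bounded from $L^{s_1}(B_{R^*})$ to $L^s(B_R)$, uniformly in $j,t$. We may thus replace $F^j$ and $F$ by one jointly continuous function. For such a function, Item 1 follows from the locally uniform convergence of $\psi^j$.

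For Item 2, a change of variables and Minkowski's inequality give
\[
\|fK\|_{L^2_tL^s(B_R)}\lesssim\big\||K_0|\,H^{k+n}\,\|f(\cdot,\phi_\cdot)\|_{L^2(0,T)}\big\|_{L^s(B_{R^*})}<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ito}
Let $\Theta$ be a test form or a constant form, of degree $n-k$. Then
\begin{equation}\label{ito1}
\phi_t^*\Theta=\Theta+\lim_{l\to\infty}\int_0^t\phi_s^*\cA^l\Theta\dd s+\sum_i\int_0^t\phi_s^*\Lie_{\xi_i}\Theta\dd W^i_s,
\end{equation}
where the limit exists in every $L^m(\Omega\times B_R;C[0,T])$. Under Hypothesis \ref{H2} it equals $\int_0^t\phi_s^*\cA\Theta\dd s$.
\end{lemma}

\begin{proof}
We have $(\cA^j-\cA^l)\Theta=\dv P+Q$, where $|P|+|Q|^{1/2}$ is $\lesssim g$ and tends to zero a.e.\ as $j,l\to\infty$. Let $\zeta_t=\int_0^t(\phi^j_s)^*(\cA^j-\cA^l)\Theta\dd s$, viewed as a row vector, and let $M=(D\phi^j)^{\otimes(n-k)}$. Then $\left(\begin{smallmatrix}M&0\\\zeta&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}M&0\\0&1\end{smallmatrix}\right)$ solve systems that differ only by the blocks $P$ in $G$ and $Q$ in $V$. By Proposition \ref{prop:sys}, $\sup_t|\zeta_t|\to0$ in $L^m(\Omega\times B_R)$ as $j,l\to\infty$.

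In \eqref{kunita} for $\phi^j$, write the drift term as $\zeta_t+\int_0^t(\phi_s^j)^*\cA^l\Theta\dd s$. Let $j\to\infty$, using \eqref{comp}, Theorem \ref{thm:flow} and Fatou's lemma. Then let $l\to\infty$. This proves \eqref{ito1}.

The map $v\mapsto\Lie_vdx^I$ commutes with mollification. So Hypothesis \ref{H2} and \eqref{leib} give $\cA^l\Theta\to\cA\Theta$ in $L^1_\loc$, and the last claim follows from \eqref{nc}.
\end{proof}

\begin{lemma}\label{lem:mart}
The frame $U=U^{\tau,I}$ of Lemma \ref{lem:frames} satisfies, for each $t\le\tau$ and a.e.\ $(\omega,x)$,
\begin{equation}\label{ito2}
\phi_t^*U_t=\E[\phi_\tau^*dx^I\mid\cF_t]=U_0+\sum_i\int_0^t\phi_s^*\Lie_{\xi_i}U\dd W^i_s.
\end{equation}
Moreover $\|\phi^*\Lie_{\xi_i}U\|_{L^2(0,\tau)}\in L^m(\Omega\times B_R)$ for all $m,R$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lem:frames} and \ref{lem:mart}]
Uniqueness is an energy estimate, given in Appendix \ref{app:frames}.

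\step{Step 1. Existence.} The form $U^j_t=\E(\phi^j_{t,\tau})^*dx^I$ solves $(\partial_t+\cA^j)U^j=0$. By \eqref{means} and Jensen's inequality, $w_0U^j$ is bounded in $\cV$, and $U^j$ is bounded in every $L^\infty_tL^m_\loc$. By \eqref{form}, $gU^j$ and $\Lie_{\xi_i^j}U^j$ are bounded in $L^2_\loc$. The equation makes $U^j$ equicontinuous in time as a distribution.

Along a subsequence, then, $U^j_t\rightharpoonup U_t$ in $L^2_\loc$ for each $t$, and $\nabla U^j\rightharpoonup\nabla U$ in $L^2_\loc$. The coefficients $b_1^j,\xi^j,D\xi^j$ converge strongly in $L^2_\loc$, and $b^j_2,Db^j_2$ converge strongly in $L^1_tL^2_\loc$. Hence $\Lie_{\xi^j_i}U^j\rightharpoonup\Lie_{\xi_i}U$ in $L^2_\loc$, and $U$ solves the limiting equation.

\step{Step 2. The martingale.} Identity \eqref{ito2} holds for $\phi^j$ and $U^j$, by the Markov property and \eqref{kunita}. The terminal values converge in $L^m(\Omega\times B_R)$. By the Burkholder--Davis--Gundy inequality, the integrands converge in $L^m(\Omega\times B_R;L^2(0,\tau))$. To identify the limits, pair with a test form $\Phi$:
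\[
\pr\Phi{(\phi^j_t)^*\Lie_{\xi^j_i}U^j}=\pr{(\phi^j_t)_*\Phi}{\Lie_{\xi^j_i}U^j}.
\]
On the right, the first factor converges strongly by Lemma \ref{lem:push}, with supports in a fixed random ball, and the second converges weakly. So the limit of the integrands is $\phi^*\Lie_{\xi_i}U$. The same argument identifies the limit of $(\phi^j_t)^*U^j_t$.
\end{proof}

\subsection{Existence for critical coefficients}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Continuity, stability, and the integrability of $gK$ and $|\Lie_{\xi_i}U||K|$ follow from Lemma \ref{lem:push}, \eqref{flowbound} and Lemma \ref{lem:mart}. For a.e.\ $x$, It\^o's product rule for $\theta(\phi_t)$ and \eqref{ito2} gives
\[
\mathrm d\,\phi_t^*(\theta U_t)=\phi_t^*\Big((\cA\theta)U+\sum_i(\xi_i\cdot\nabla\theta)\Lie_{\xi_i}U\Big)\dd t+\sum_i\phi_t^*\Lie_{\xi_i}(\theta U)\dd W^i.
\]
The integrands vanish outside a random ball. Their $L^1(0,\tau)$ and $L^2(0,\tau)$ norms, respectively, are a.s.\ in every $L^m(\R^n)$. We may therefore wedge with $K_0$, integrate in $x$ by the stochastic Fubini theorem, and change variables. The result is \eqref{gen}, which proves Item 1.

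The same operation applied to \eqref{ito1} proves Items 2 and 4. For Item 3, recall that $\ed K_t=(\phi_t)_*\ed K_0$. Write $\cA^j=\ed\cH^j+\cH^j\ed$ in Item 2, integrate by parts, and use dominated convergence with $|\cH^j\Theta|\lesssim(1+\ell^{1/2})g$. Item 5 follows from Item 4 of Theorem \ref{thm:flow}, since
\[
\E\|K_t\|_p^p\lesssim\int|K_0|^p\,\E\big[|(D\phi_t)^{-1}|^{kp}\det D\phi_t\big]\dd x.\qedhere
\]
\end{proof}

\section{Uniqueness of stochastic solutions}

The natural test form for uniqueness is $(\phi_t)_*\Theta$, which has an exterior derivative but in general no gradient. We show first that this is enough for Cartan solutions. For other solutions we apply that result to the $n$-forms $K\wedge U$, which are automatically closed.

\subsection{A duality formula}

\begin{proposition}\label{prop:dual}
Let $K$ be a progressively measurable $k$-form with $g(|K|+|\ed K|)\in L^2_tL^{1+}_\loc$, and let $K_0\in L^1_\loc$. Let $f\in L^1_\loc$ and $h_i\in L^2_tL^{1+}_\loc$ be progressively measurable $k$-forms, which vanish unless $k=n$. Suppose that for all test forms $\Theta$, with the convention \eqref{cartan},
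\begin{equation}\label{source}
\begin{aligned}
\pr{K_t}\Theta=\pr{K_0}\Theta&+\int_0^t\Big(\pr K{\cA\Theta}+\pr f\Theta+\sum_i\pr{h_i}{\Lie_{\xi_i}\Theta}\Big)\dd s\\
&+\sum_i\int_0^t\big(\pr K{\Lie_{\xi_i}\Theta}+\pr{h_i}\Theta\big)\dd W^i.
\end{aligned}
\end{equation}
Then for all test forms $\Theta$,
\begin{equation}\label{dual}
\pr{\phi_t^*K_t}\Theta=\pr{K_0}\Theta+\int_0^t\pr{\phi_s^*f}\Theta\dd s+\sum_i\int_0^t\pr{\phi_s^*h_i}\Theta\dd W^i.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1. The product rule.} By Theorem \ref{thm:ex}, $Z_t=(\phi_t)_*\Theta$ is a Cartan solution of degree $n-k$. Both $Z$ and $\ed Z$ lie in every $L^\infty_tL^m$ and are supported in a fixed random ball. Transposing the operators in its equation, we have in distributions
\[
\mathrm dZ=(\ed\cH'+\cH'\ed)Z\dd t-\sum_i\Lie_{\xi_i}Z\dd W^i,\qquad\cH'=-\iota_b+\tfrac12\sum_i\Lie_{\xi_i}\iota_{\xi_i}.
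\]
Write $\cJ=\cJ_\epsilon$ and $\mathcal C_i=\Lie_{\xi_i}\cJ-\cJ\Lie_{\xi_i}$. Apply It\^o's product rule to $(\eta'_\epsilon*K)\wedge(\eta'_\epsilon*Z)$ at each $x$, and integrate by the stochastic Fubini theorem. We obtain
\begin{equation}\label{product}
\mathrm d\pr K{\cJ Z}=\Big(\mathcal R+\pr f{\cJ Z}+\sum_i\pr{h_i}{\mathcal C_iZ}\Big)\dd t+\sum_i\big(\pr K{\mathcal C_iZ}+\pr{h_i}{\cJ Z}\big)\dd W^i,
\end{equation}
where
\[
\mathcal R=\pr K{\cA\cJ Z}+\pr K{\cJ(\ed\cH'+\cH'\ed)Z}-\sum_i\pr K{\Lie_{\xi_i}\cJ\Lie_{\xi_i}Z}.
\]

\step{Step 2. Factorisation.} Let $v=\xi_i$. Cartan's formula, applied to either Lie derivative, gives
\[
\Lie_v\cJ\Lie_v=\ed(\iota_v\cJ\Lie_v)+(\iota_v\cJ\Lie_v)\ed=\ed(\Lie_v\cJ\iota_v)+(\Lie_v\cJ\iota_v)\ed.
\]
These identities hold on $Z$, as one sees by mollifying $v$. We average them and move the outer $\ed$ onto $K$:
\begin{equation}\label{factor}
\mathcal R=\pr K{\mathcal S\ed Z}+(-1)^{k+1}\pr{\ed K}{\mathcal SZ},\qquad\mathcal S=\iota_b\cJ-\cJ\iota_b+\tfrac12\sum_i(\iota_{\xi_i}\mathcal C_i-\mathcal C_i\iota_{\xi_i}).
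\end{equation}
The only nonsmooth forms in this integration by parts are $\iota_v\Phi$ and $\Lie_v\Phi$ with $\Phi$ a test form. Their mollifications, and the exterior derivatives of these, are bounded by a multiple of $g$. So the step is justified for a.e.\ $t$ by dominated convergence.

\step{Step 3. The limit $\epsilon\to0$.} Only first-order commutators remain. For a form $Y$,
\[
\mathcal C_iY(x)=\int\nabla\eta_\epsilon(x-y)\cdot(\xi_i(x)-\xi_i(y))Y(y)\dd y+\cJ(Y\dv\xi_i)+D\xi_i\diamond\cJ Y-\cJ(D\xi_i\diamond Y).
\]
Poincar\'e's inequality on the balls $B(x,2^{-j}\epsilon)$ gives $(\fint_{B(x,\epsilon)}|\xi(y)-\xi(x)|^{3/2}\dd y)^{2/3}\lesssim\epsilon g(x)$ for a.e.\ $x$. By H\"older's inequality,
\[
|\mathcal C_iY|\lesssim g\,\cM_3Y,\qquad|\mathcal SY|\lesssim(1+\ell^{1/2})g\,\cM_3Y,
\]
uniformly in $\epsilon$. The DiPerna--Lions lemma \cite[Lemma II.1]{DL} states that $v\cdot\nabla\cJ_\epsilon Y-\cJ_\epsilon(v\cdot\nabla Y)\to0$ in $L^1_\loc$ if $v\in W^{1,2}_\loc$ and $Y\in L^2_\loc$. Hence $\mathcal C_iY$ and $\mathcal SY$ tend to zero locally in measure.

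For $Y\in\{Z,\ed Z\}$, the function $\cM_3Y$ has bounded support and lies in every $L^\infty_tL^m$. By dominated convergence, a.s.\ $\mathcal R\to0$ in $L^1(0,T)$ and $\pr K{\mathcal C_iZ}\to0$ in $L^2(0,T)$. If $k=n$, then $Z$ is a continuous function with $\nabla Z\in L^\infty_tL^m$. In that case $\mathcal C_iZ\to0$ in every $L^2_tL^m$, and $\cJ Z\to Z$ uniformly. We can thus pass to the limit in \eqref{product}, and a change of variables gives \eqref{dual}.
\end{proof}

With $f=h_i=0$, this proves Theorem \ref{thm:un} for Cartan solutions. For the other two notions we need \eqref{dual} at a fixed point $x$.

\begin{lemma}\label{lem:point}
In Proposition \ref{prop:dual}, let $k=n$, and assume that $K\in L^\infty_tL^{1+}_\loc$ or that all $h_i\in L^2_\loc$. Then for a.e.\ $x$ the integrals below exist, and for a.e.\ $(\omega,t)$,
\[
\phi_t^*K_t(x)=K_0(x)+\int_0^t\phi_s^*f(x)\dd s+\sum_i\int_0^t\phi_s^*h_i(x)\dd W^i.
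\]
\end{lemma}

\begin{proof}
Put $\tilde h=\phi^*h$. If $h\in L^2_\loc$, the stochastic Fubini theorem applies, because
\[
\int_{B_R}\|\tilde h\|_{L^2(0,T)}\dd x\le\Big(\int_{B_R}H^n\dd x\Big)^{1/2}\|h\|_{L^2([0,T]\times B_{R^*})}.
\]

Otherwise $\phi^*K\in L^\infty_tL^{1+}_\loc$ by H\"older's inequality. By \eqref{dual} and weak compactness, it has a version that is weakly continuous in $L^{1+}_\loc$. Then $Y_t=\phi_t^*K_t-K_0-\int_0^t\phi_s^*f\dd s$ lies in $L^1(B_R)$ for every $t$, with a.s.\ bounded norm. This norm is a supremum of countably many continuous adapted processes. So $\sigma=\min\{T,\inf\{t:\|Y_t\|_{L^1(B_R)}>\lambda\}\}$ is a stopping time, and the norm is at most $\lambda$ on $[0,\sigma]$.

For $x\in B_{R-1}$, the process $\cJ_\epsilon Y_t(x)=\sum_i\int_0^t\cJ_\epsilon\tilde h_i(x)\dd W^i$, stopped at $\sigma$, is a bounded martingale. By dominated convergence, $\cJ_\epsilon Y_\sigma\to Y_\sigma$ in $L^1(\Omega\times B_{R-1})$. Along a sequence $\epsilon\to0$, the terminal values therefore converge in $L^1(\Omega)$ for a.e.\ $x$. By Doob's inequality these continuous martingales converge uniformly in probability. Their integrands are then Cauchy in $L^2(0,\sigma)$ in probability. Since $\cJ_\epsilon\tilde h\to\tilde h$ and $\cJ_\epsilon Y\to Y$ a.e., the claim holds up to time $\sigma$. Finally let $\lambda\to\infty$ and $R\to\infty$.
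\end{proof}

For the rest of the section, $K$ is a weak or generalised solution. For a fixed $x$ we set
\[
\kappa_t=\phi_t^*K_t(x)-K_0(x),\qquad\mathsf Q_t:\alpha\longmapsto\big(\alpha\wedge\phi_t^*dx^I(x)\big)_I.
\]
We regard $\mathsf Q_t$ as a square matrix acting on $k$-covectors $\alpha$. By Theorem \ref{thm:flow}, for a.e.\ $x$ it is continuous in $t$ and always invertible, and $\E\sup_t|\mathsf Q_t|<\infty$. We must show that $\kappa=0$ for a.e.\ $(\omega,t)$.

\subsection{Uniqueness with weak differentiability of the drift}

\begin{proof}[Proof of Theorem \ref{thm:un} for weak solutions]
Take $\Theta=\theta\,dx^I$ in \eqref{weak} and use \eqref{leib}. The $n$-form $K\wedge dx^I$ then satisfies \eqref{source} with $f=K\wedge\cA dx^I$ and $h_i=K\wedge\Lie_{\xi_i}dx^I$. Since $|h_i|\lesssim g|K|$, Lemma \ref{lem:point} applies. By Lemma \ref{lem:ito}, $\mathsf Q$ is a semimartingale, and the conclusion of Lemma \ref{lem:point} reads
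\[
\mathsf Q_t\phi_t^*K_t=\mathsf Q_0K_0+\int_0^t(\mathrm d\mathsf Q_s)\phi_s^*K_s.
\]
Thus $y_t=\int_0^t(\mathrm d\mathsf Q_s)\kappa_s$ equals $\mathsf Q_t\kappa_t$ for a.e.\ $t$. It solves the linear SDE $\mathrm dy=(\mathrm d\mathsf Q)\mathsf Q^{-1}y$ with $y_0=0$. Hence $y=0$, and so $\kappa=0$.
\end{proof}

\subsection{Uniqueness without weak differentiability of the drift}

Without Hypothesis \ref{H2} we no longer know that $\mathsf Q$ is a semimartingale. We use instead the martingales $\mathsf N^\tau_t=\E[\mathsf Q_\tau\mid\cF_t]$. They need not be invertible, so the argument has to be local in time.

\begin{proof}[Proof of Theorem \ref{thm:un} for generalised solutions]
\step{Step 1.} Let $U=U^{\tau,I}$. Identity \eqref{gen} says that $K\wedge U$ satisfies \eqref{source} on $[0,\tau]$, with $f=0$ and $h_i=K\wedge\Lie_{\xi_i}U$. Since $U$ is in every $L^\infty_tL^m_\loc$, Lemma \ref{lem:point} applies. Combine its conclusion with \eqref{ito2} and subtract the constant $K_0(x)$ as above. For a.e.\ $x$ and every dyadic fraction $\tau$ of $T$, the martingale $\mathsf N^\tau$ is continuous and
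\begin{equation}\label{local}
\mathsf N^\tau_t\kappa_t=y^\tau_t:=\int_0^t(\mathrm d\mathsf N^\tau_s)\kappa_s\qquad\text{for a.e.\ }(\omega,t)\in\Omega\times[0,\tau].
\end{equation}

\step{Step 2.} Fix such an $x$, and define the stopping time $\sigma=\min\{T,\inf\{t:\int_0^t|\kappa_s|\dd s>0\}\}$. Suppose that $\Pb(\sigma<T)>0$. On this event, let $\tau_j$ be the first point of $2^{-j}T\mathbb N$ strictly after $\sigma$. It is $\cF_\sigma$-measurable and takes finitely many values. By optional stopping and the continuity of $\mathsf Q$,
\[
\mathsf N^{\tau_j}_\sigma=\E[\mathsf Q_{\tau_j}\mid\cF_\sigma]\longrightarrow\mathsf Q_\sigma\qquad\text{in }L^1(\{\sigma<T\}).
\]
The matrix $\mathsf Q_\sigma$ is invertible. So there are a deterministic dyadic $\tau$ and $c>0$ such that the event $E=\{\sigma<\tau,\ |\det\mathsf N^\tau_\sigma|>c\}\in\cF_\sigma$ has positive probability.

On $E$, let $\sigma'>\sigma$ be the first later time at which $|\det\mathsf N^\tau|=c$, or $\tau$ if there is none. By \eqref{local}, on $[\sigma,\sigma']$ the process $y^\tau$ solves $\mathrm dy=(\mathrm d\mathsf N^\tau)(\mathsf N^\tau)^{-1}y$, and $y^\tau_\sigma=0$. Hence $y^\tau$ vanishes on this interval, and so does $\kappa$, almost everywhere. This contradicts the definition of $\sigma$.
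\end{proof}

\section{Ill-posedness beyond the critical range}

We now prove Theorem \ref{thm:ill}. Drifts that concentrate at one point of space-time give counterexamples for SDEs in \cite{GG,LZ}. Ours are linear near that point, so that the stretching can be computed. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_2$ and supported in $B_3$. The noise is additive, so \eqref{sde} can be solved path by path wherever the drift is smooth.

\subsection{Supercritical drifts}

\begin{proof}[Proof of Item 1]
Since $n/r+2/q>1$, we can choose $\gamma\in(1/4,1/2)$ with $\gamma(1+n/r)>1-1/q$. Let
\[
b(t,x)=\gamma t^{-1}x\,\chi(t^{-\gamma}x).
\]
Then $\|b(t)\|_r=Ct^{\gamma(1+n/r)-1}\in L^q(0,T)$ and $Db\in L^1_{t,x}$.

\step{Nonuniqueness for $kp\le n$.} Here $k<n$. Put $\zeta_t=\int_0^ts^{-\gamma}\dd W_s$, and let $\sigma>0$ be its exit time from $B_1$, capped at $T$. For $|y|\le1$ and $t\le\sigma$, the path $\Phi_t(y)=t^\gamma(y+\zeta_t)$ stays where $\chi=1$. It therefore solves \eqref{sde} from the origin. Continue it after $\sigma$ by the smooth flow.

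For a test $k$-form $\Gamma$ supported in $B_1$, let $K_t=(\Phi_t)_*\Gamma$, extended by zero. This is an adapted classical solution on every interval $[\epsilon,T]$, and
\[
\|K_t\|_s=t^{\gamma(n/s-k)}\|\Gamma\|_s\qquad\text{for }t\le\sigma.
\]
Hence $K\in L^\infty_tL^p$, and $\|K_t\|_1\to0$ as $t\to0$. Since $|Db|\lesssim t^{-1}$ and $g\lesssim t^{\gamma-1}$ with $\gamma>1/4$, we also have $|Db||K|\in L^1_{t,x}$ and $gK\in L^2_tL^{1+}$. Letting $\epsilon\to0$ shows that $K$ is a weak solution with zero datum, for every $\Gamma$.

\step{Nonexistence for $kp>n$.} Use the drift $-b(T-t,x)$ and the datum $K_0=e^{-|x|^2}dx^1\wedge\dots\wedge dx^k$. Theorem \ref{thm:un}, applied on shorter intervals, shows that any weak solution equals $(\phi_t)_*K_0$ for $t<T$.

Put $\zeta_t=\int_t^T(T-s)^{-\gamma}\dd W_s$, and choose a random $t_0<T$ such that $|\zeta_t|\le1$ for $t\ge t_0$. For $|y|\le1$, the path $\Phi_t(y)=(T-t)^\gamma(y-\zeta_t)$ solves \eqref{sde} on $[t_0,T)$. So $K_t=(\Phi_t)_*\Gamma$ on $\Phi_t(B_1)$, where $\Gamma=\Phi_{t_0}^*K_{t_0}$ vanishes nowhere. The $L^p$ norm of $K_t$ on this set is $(T-t)^{\gamma(n/p-k)}\|\Gamma\|_{L^p(B_1)}$, which tends to infinity as $t\to T$.
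\end{proof}

\subsection{Instantaneous blow-up at the endpoint}

\begin{proof}[Proof of Item 2]
Let $b(t,x)=-t^{-1}x\,\chi(x/(R\sqrt t))$, with $R$ to be chosen. Its $L^n$ norm is constant in time. In operator norm, $\|Db\|\le C_0t^{-1}\mathbf 1_{\{|x|\le3R\sqrt t\}}$ with $C_0$ independent of $R$. A trajectory from $x\ne0$ avoids the support of $b$ for small times, so $\phi_t$ is smooth on $\R^n\setminus\{0\}$. Testing with the smooth forms $(\phi_t)_*\Theta$, for $\Theta$ supported away from $0$, shows that any weak solution satisfies $\phi_t^*K_t=K_0$ there.

Fix $t>0$ and $0<|x|^2<t$. Put $X_s=\phi_s(x)$, $\lambda=\log(t/|x|^2)$, and
\[
I_1=\int_0^{|x|^2}\mathbf 1_{\{|X_s|\le3R\sqrt s\}}\frac{\mathrm ds}s,\qquad I_2=\int_{|x|^2}^t\mathbf 1_{\{|X_s|>2R\sqrt s\}}\frac{\mathrm ds}s.
\]
Since $Db(s,X_s)=-s^{-1}\mathrm{Id}$ when $|X_s|\le2R\sqrt s$,
\[
\log\|D\phi_t(x)\|\le C_0I_1-\lambda+(C_0+1)I_2,\qquad\log\det D\phi_t(x)\ge-nC_0(I_1+\lambda).
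\]
The variable $I_1$ is finite a.s. By scaling and rotation, its law does not depend on $x$. The drift points inwards, so $\E|X_s|^2\le|x|^2+ns$, and therefore $\E I_2\le(n+1)\lambda/(4R^2)$. Choose first $R$ and then $C_1$ large. Then $E_x=\{I_1\le C_1,\ (C_0+1)I_2\le\lambda/2\}$ has probability at least $1/2$. On this event, $\|D\phi_t(x)\|\lesssim|x|$ and $\det D\phi_t(x)\gtrsim|x|^{2nC_0}$, with constants independent of $x$.

Take $k\ge1$, $K_0\in C_c^\infty$ with $K_0(0)\ne0$, and $p=n(2C_0+1)$. For small $\epsilon$,
\[
\int_{\phi_t(B_\epsilon\setminus\{0\})}|K_t|^p\dd y\gtrsim S:=\int_{B_\epsilon}\mathbf 1_{E_x}|x|^{-n}\dd x.
\]
If $\{S\le j\}$ had probability $\pi>1/2$, then $j\ge(\pi-\frac12)\int_{B_\epsilon}|x|^{-n}\dd x=\infty$. So $\Pb(S=\infty)\ge1/2$. The domain of integration on the left is bounded, since $b\in L^1_tL^\infty$. As $t>0$ was arbitrary, the claim follows.
\end{proof}

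\subsection{Loss of integrability for critical drifts}

\begin{proof}[Proof of Item 3]
Let $\lambda(t)=\log(1/t)$, $\varrho(t)=\sqrt t\,\lambda(t)^{1/8}$ and $\Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_n)$. Set
\[
b(t,x)=\frac{\Lambda x}{t\lambda(t)}\,\chi\Big(\frac x{\varrho(t)}\Big)\quad\text{for }t\le e^{-2},
\]
and $b=0$ afterwards. If $n/r+2/q=1$ and $r>n$, then $q\ge2$ and $\|b(t)\|_r\lesssim t^{-1/q}\lambda(t)^{-3/4}\in L^q$.

We have $|b|\lesssim t^{-1/2}$. By the law of the iterated logarithm, there is a random $t_0\in(0,e^{-2})$ such that $|\phi_s(x)-x|\le\varrho(s)$ for all $x$ and all $s\le t_0$. Fix $t\le t_0$, let $x\to0$, and put $s_1=|x|^2/\lambda(|x|^2)$. There are three time ranges.
\begin{itemize}
\item For $s\le s_1$ we have $\varrho(s)=o(|x|)$, so the trajectory is outside the support of $b$.
\item The integral of $\|Db(s)\|_\infty$ over $[s_1,|x|^2]$ is $\lesssim\log(\lambda(s_1)/\lambda(|x|^2))=o(1)$.
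\item For $|x|^2\le s\le t$ we have $|\phi_s(x)|\le2\varrho(s)$, so $Db=\Lambda/(s\lambda(s))$ along the trajectory.
\end{itemize}
Therefore $D\phi_t(x)=\Xi^\Lambda(\mathrm{Id}+o(1))$, where $\Xi=\lambda(|x|^2)/\lambda(t)$. For $K_0=u\,dx^1\wedge\dots\wedge dx^k$ and small $x$, it follows that
\[
|K_t(\phi_t(x))|\gtrsim|u(x)|\,\Xi^{-(\Lambda_1+\dots+\Lambda_k)},\qquad\det D\phi_t(x)\gtrsim\Xi^{\operatorname{tr}\Lambda}.
\]
If $p<\infty$ and $(k,p)\ne(n,1)$, choose $\Lambda$ with $\operatorname{tr}\Lambda-p(\Lambda_1+\dots+\Lambda_k)=1$. Take $|u|^p=|x|^{-n}\lambda(|x|^2)^{-2}\mathbf 1_{B_{1/2}}$. Then $K_0\in L^p$, while $\|K_t\|_p^p\gtrsim\int_{B_\epsilon}|x|^{-n}\lambda(|x|^2)^{-1}\dd x=\infty$. If $p=\infty$ and $k\ge1$, take $\Lambda=-\mathrm{Id}$ and $u\in C_c^\infty$ with $u(0)\ne0$. In both cases $K_t$ has compact support, so $K_t\notin L^p_\loc$. For $t>t_0$, $K_t$ is the image of $K_{t_0}$ under a smooth diffeomorphism, and the conclusion persists.
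\end{proof}

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma \ref{lem:examples} and construction of an approximating sequence}\label{app:ex}
Let $r>n$ and $r\ge2$. Apply the H\"older and Gagliardo--Nirenberg inequalities on unit cubes and sum by H\"older's inequality. This gives
\begin{equation}\label{gn}
\|f\varphi\|_2\lesssim\|f\|_{r,\ul}\|\varphi\|_{H^1}^{n/r}\|\varphi\|_2^{1-n/r}.
\end{equation}
By Young's inequality, $f$ satisfies \eqref{form} with $\beta_\delta=\delta+C_\delta\|f(t)\|_{r,\ul}^{2/(1-n/r)}$. This is integrable in case (a), and $\cM_{3/2}$ preserves $L^r_\ul$. In case (b), write the function as a bounded part plus a part with small $L^\infty_tL^n$ norm. Its maximal function is bounded by a sum of the same kind, and Sobolev's inequality applies.

If $b\in L^{2/(1+\alpha)}_tC^\alpha_b$, put $c(t)=1+\|b(t)\|_{C^\alpha_b}$ and $b_2=\cJ_{\epsilon(t)}b$, with $\epsilon(t)=c(t)^{-1/(1+\alpha)}$. Then $\|b-b_2\|_\infty^2+\|b_2\|_{W^{1,\infty}}\lesssim c^{2/(1+\alpha)}\in L^1(0,T)$. A function of time alone satisfies \eqref{form} if it is square integrable, and \eqref{form} is stable under sums. This proves the lemma.

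The following approximation is the one used in \cite{LZ}. Testing \eqref{form} with a cutoff gives $\fint_{B(x,\epsilon)}g^2\lesssim\delta\epsilon^{-2}+\beta_\delta(t)$. Fix a small $\delta$. At times when $\beta_\delta(t)\le\delta j^2$, let $(b_1^j,b_2^j,\xi^j)=\cJ_{1/j}(b_1,b_2,\xi)$. At other times, let $b_1^j=b_2^j=0$ and $\xi^j=(e_1,\dots,e_n,0,\dots,0)$; ellipticity forces $N\ge n$.

At times of the first kind, $\fint_{B(x,1/j)}|b|\lesssim j^2$, so the coefficients are smooth in our sense. Also, Poincar\'e's inequality gives $\fint_{B(x,1/j)}|\xi(y)-\xi^j(x)|^2\dd y\lesssim\delta$. Thus $\xi^j(x)$ is within $C\sqrt\delta$ of a value of $\xi$, and it is uniformly elliptic if $\delta$ is small. Domination follows from the definition of $g$, and a.e.\ convergence from Lebesgue's differentiation theorem.

\subsection{Proof of Item 4 of Theorem \ref{thm:flow}}\label{app:sub}
We may take $b_2=0$ and $q,r<\infty$. By Item 3 and the use of tensor powers, it suffices to show that $\|\Gamma\|_\infty\lesssim1$ for the mean of any system along $\phi^j$. We use Moser's iteration. Let $Y=w_z\Gamma$, $m\ge2$ and $y=|Y|^{m/2}$. Multiplying \eqref{struct} by $|Y|^{m-2}Y$ gives
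\[
-\frac{\mathrm d}{\mathrm dt}\|y\|_2^2+\frac cm\|y\|_{H^1}^2\le Cm^3\|gy\|_2^2.
\]
Since $1-n/r>2/q$, \eqref{gn} and the Gagliardo--Nirenberg inequality provide $\varkappa\in(1,2)$ and $\vartheta\le1-2/q$ such that $\|gy\|_2\lesssim\|g\|_{r,\ul}\|y\|_{H^1}^\vartheta\|y\|_{2/\varkappa}^{1-\vartheta}$. By Young's inequality,
\[
-\frac{\mathrm d}{\mathrm dt}\|y\|_2^2\le Cm^C\|g(t)\|_{r,\ul}^q\|y\|_{2/\varkappa}^2.
\]
Let $C_1$ bound all the norms $\|Y_\tau\|_m$, and let $\alpha_m=\max\{C_1,\sup_t\|Y_t\|_m\}$. Integrating in time gives $\alpha_m\le(Cm^C)^{1/m}\alpha_{m/\varkappa}$. We iterate along $m=2\varkappa^i$, starting from the bound on $\alpha_2$ in Lemma \ref{lem:energy}. The product of the factors converges. Hence $\|w_z\Gamma\|_\infty\lesssim1$ uniformly in $z$.

\subsection{Uniqueness in Lemma \ref{lem:frames}}\label{app:frames}
Let $Y$ be $w_0$ times the difference of two frames. Then $Y\in\cV$ and $Y_\tau=0$. Expanding $\cA$ as in \eqref{struct}, we have in distributions
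\[
\partial_tY+b_2\cdot\nabla Y+\tfrac12\dv(a\nabla Y)+\dv P+gQ=0,\qquad|P|\lesssim g|Y|,\qquad|Q|\lesssim|\nabla Y|+g|Y|.
\]
Here $b_2\cdot\nabla Y$ means $\dv(b_2Y)-Y\dv b_2$. By \eqref{form}, $P,Q\in L^2_{t,x}$ and $\partial_t\cJ_\epsilon Y\in L^1_tL^2$. Apply $\cJ_\epsilon$ to the equation and multiply by $\cJ_\epsilon Y$. By \eqref{form} and dominated convergence, $g\cJ_\epsilon^2Y\to gY$ in $L^2_{t,x}$. By Friedrichs' lemma for the Lipschitz field $b_2$, we have $\cJ_\epsilon(b_2\cdot\nabla Y)-b_2\cdot\nabla\cJ_\epsilon Y\to0$ in $L^1_tL^2$. In the limit we obtain the energy inequality in the proof of Lemma \ref{lem:energy}, with zero data. Hence $Y=0$.

\end{document}
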